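\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\PM}{\mathit{PM}}

\begin{document}
\title[Spectral synthesis and the exponent]{Dependence on the exponent in spectral synthesis for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how spectral synthesis for convolution operators on $L^{p}(G)$ can depend on $p$. Let $G$ be a non-discrete second countable locally compact group. The exponents $p\in(1,2]$ for which a compact subset of $G$ fails synthesis in the Fig\`a-Talamanca--Herz algebra $A_{p}(G)$ form a countable union of (possibly degenerate) intervals, and \emph{every} such union occurs. In particular, the circle contains a set of synthesis for the Fourier algebra that fails synthesis for all $p\neq2$, and also a set that fails synthesis for $p=2$ only. More generally, we show that the weak synthesis characteristic of a compact set is lower semicontinuous at all but countably many exponents, and that it is subject to no other restriction.
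\end{abstract}

\maketitle

\section{Introduction}

Spectral synthesis grew out of Wiener's Tauberian theorem and is one of the classical subjects of harmonic analysis. In operator language, it asks whether a convolution operator on $L^{2}$ can be approximated by linear combinations of the translations lying in its support. Schwartz \cite{schwartz} found the first counterexample, and Malliavin \cite{malliavin} showed that every non-discrete locally compact abelian group carries one. The books \cite{graham-mcgehee,rudin} cover the abelian theory; for other groups see \cite{kaniuth-lau,ludwig-turowska}. The same question makes sense on $L^{p}$, $1<p<\infty$, where the role of the Fourier algebra is played by the algebra $A_{p}(G)$ of Fig\`a-Talamanca \cite{figa} and Herz \cite{herz71}. One then speaks of sets of $p$-synthesis. Their study goes back more than fifty years \cite{eymard,herz73}, and an account of it is given in \cite{derighetti}.

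This paper is about the way in which $p$-synthesis depends on $p$. Suppose for the moment that $G$ is abelian, so that conjugate exponents give the same algebra, and write $\PM_{p}(G)$ for the dual of $A_{p}(G)$, which is the space of convolution operators on $L^{p}(G)$. One has
\begin{equation}\label{eq:scale}
A_{q}(G)\subseteq A_{p}(G)\qquad\mbox{and}\qquad \PM_{p}(G)\subseteq \PM_{q}(G),\qquad 1<p\leq q\leq 2 .
\end{equation}
A closed set $E$ fails $p$-synthesis when some $T\in \PM_{p}(G)$ supported by $E$ does not annihilate some $f\in A_{p}(G)$ vanishing on $E$. As $p$ decreases there are more candidates for $f$ and fewer for $T$, and so \eqref{eq:scale} yields no implication in either direction. Is a set of synthesis in the classical sense also a set of $p$-synthesis? Does synthesis for two exponents imply synthesis for those in between? In general, which sets of exponents can be the set where synthesis fails?

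The classical counterexamples do not decide these questions. Malliavin's theorem was extended to $A_{p}(G)$ by Lust \cite{lust}. However, an example built on a function $f$ from the Fourier algebra, as Schwartz's and Malliavin's are, disproves synthesis for all the exponents for which its operator $T$ is bounded, and these form an interval containing $2$. We know of no earlier example, in an abelian group, of a set of $2$-synthesis that fails $p$-synthesis for some $p$.

We give a complete answer, which also covers weak synthesis. Following Warner \cite{warner}, let $\xi_{p}(E)$ be the least $n$ such that $f^{n}$ is synthesizable whenever $f\in A_{p}(G)$ vanishes on $E$. Thus $p$-synthesis means $\xi_{p}(E)=1$, while Varopoulos' theorem on spheres \cite{varopoulos} reads $\xi_{2}(\mathbb{S}^{n-1})=\lfloor (n+1)/2\rfloor$. Our main result, Theorem \ref{th:main}, says that in any non-discrete second countable locally compact group the functions
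$$
(1,2]\ni p\longmapsto \xi_{p}(E)\in\{1,2,\dots,\infty\},\qquad E \mbox{ compact},
$$
are \emph{exactly those that are lower semicontinuous at all but countably many points}. The first two questions above therefore have negative answers, already on the circle. A trace of interpolation does survive: synthesis may fail precisely for the rational exponents, but it cannot fail precisely for the irrational ones. The examples are explicit. They are defined by linear relations among Rudin--Shapiro signs, whose norms as functions and as convolution operators are reciprocal, up to a constant, for all $p$ at once.

Section \ref{sec:prelim} recalls the results of Herz that we need and makes two reductions. In Section \ref{sec:cantor} we construct a Cantor set on which norms can be estimated uniformly in $p$. The core of the paper is Section \ref{sec:interval}, where we produce sets that fail synthesis exactly on a given compact interval of exponents. Section \ref{sec:main} contains the semicontinuity theorem, the main result, and some examples.

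\section{Preliminaries}\label{sec:prelim}

The letter $G$ stands for a locally compact group, $|V|$ for the left Haar measure of a set $V$, and $\#F$ for the cardinality of $F$. Points count as intervals. Unless otherwise stated, $1<p\leq 2$ and
$$
\theta=1-\frac{1}{p}=\frac{1}{p'}\in\Big(0,\frac12\Big].
$$

\subsection{The algebras $A_{p}(G)$}
For $g\in L^{p'}(G)$ and $h\in L^{p}(G)$, set
$$
[g,h](x)=\int_{G}g(xy)h(y)\,\mathrm{d}y .
$$
The space $A_{p}(G)$ consists of the sums $u=\sum_{j}[g_{j},h_{j}]$ with $\sum_{j}\|g_{j}\|_{L^{p'}}\|h_{j}\|_{L^{p}}<\infty$, and $\|u\|_{A_{p}}$ is the infimum of the latter quantity. The functions $[g,h]$ with $g,h\in C_{c}(G)$ have compact support and span a dense subspace of every $A_{p}(G)$. We use the following theorems of Herz \cite{herz71}, in which $1<p\leq q\leq2$.
\begin{enumerate}
\item[(H1)] If $u\in A_{p}(G)$ and $v\in A_{q}(G)$, then $uv\in A_{p}(G)$ and $\|uv\|_{A_{p}}\leq\|u\|_{A_{p}}\|v\|_{A_{q}}$. In particular, $A_{p}(G)$ is a Banach algebra.
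\item[(H2)] If $G$ is amenable, then $A_{q}(G)\subseteq A_{p}(G)$ and $\|v\|_{A_{p}}\leq\|v\|_{A_{q}}$.
\end{enumerate}
Let $U$ be a compact neighborhood of a compact set $E$ and let $V$ be a compact neighborhood of the identity. The function $w=|V|^{-1}[1_{UV},1_{V}]$ equals $1$ near $E$ and satisfies $\sup_{p}\|w\|_{A_{p}}<\infty$. Its support can be placed in any given neighborhood of $E$. We call it a \emph{cut-off function} for $E$.

The dual of $A_{p}(G)$ is the space $\PM_{p}(G)$ of $p$-pseudomeasures, with norm $\|\cdot\|_{p}$ and module action $\langle uT,v\rangle=\langle T,uv\rangle$. For a finite measure $\mu$, the number $\|\mu\|_{p}$ is the norm of convolution by $\mu$ on $L^{p}(G)$. It is thus submultiplicative under convolution and does not exceed the total variation. If $G$ is abelian and $\mu$ has total variation at most $1$, the Riesz--Thorin theorem gives
\begin{equation}\label{eq:RT}
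\|\mu\|_{p}\leq\|\hat{\mu}\|_{\infty}^{2\theta}.
\end{equation}

\subsection{Synthesis and weak synthesis}
For a closed set $E\subseteq G$, let $I_{p}(E)$ be the ideal of those $u\in A_{p}(G)$ that vanish on $E$. Let $J_{p}(E)$ be the \emph{closure} of the ideal of functions with compact support disjoint from $E$, and let $\PM_{p}(E)$ be its annihilator. If $E$ is compact, $J_{p}(E)$ contains every $u\in A_{p}(G)$ that vanishes near $E$. Indeed, take a cut-off function $w$ for $E$ with $uw=0$, and compactly supported $u_{j}\to u$; then $u_{j}-u_{j}w\to u$.

\begin{definition}
The \emph{characteristic} $\xi_{p}(E)$ is the least integer $n\geq1$ such that $u^{n}\in J_{p}(E)$ for all $u\in I_{p}(E)$, and it is $\infty$ if there is no such integer. The set $E$ is of \emph{$p$-synthesis} if $\xi_{p}(E)=1$, and of \emph{weak $p$-synthesis} if $\xi_{p}(E)<\infty$.
\end{definition}

The characteristic is translation invariant. By the Hahn--Banach theorem, $E$ is of $p$-synthesis if and only if the finitely supported measures on $E$ are weak$^{*}$ dense in $\PM_{p}(E)$. All these definitions make sense for $2<p<\infty$ as well. We need two further theorems of Herz \cite{herz73}, valid for $1<p<\infty$ and a closed subgroup $H$ of $G$.
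\begin{enumerate}
\item[(H3)] Restriction of functions maps $A_{p}(G)$ continuously onto $A_{p}(H)$.
\item[(H4)] If $H$ is amenable, it is a set of $p$-synthesis in $G$.
\end{enumerate}
By (H4), points are of $p$-synthesis. Using cut-off functions, so are finite sets.

\subsection{Two reductions}
Both arguments in this subsection are standard in the theory of the Fourier algebra. For the use of Zelmanov's theorem in this context, see \cite{kaniuth-lau}.

\begin{proposition}\label{pr:subgroup}
Every non-discrete locally compact group $G$ has a closed subgroup that is abelian, non-discrete, and second countable. If $E$ is a compact subset of a closed abelian subgroup $H$, then $\xi_{p}(E)$ has the same value in $G$ as in $H$, for $1<p<\infty$.
\end{proposition}
\begin{proof}
By the Gleason--Yamabe theorem \cite{tao}, $G$ has an open subgroup $G'$ with a compact normal subgroup $N$ such that $G'/N$ is a Lie group. If $N$ is finite, $G'$ is a Lie group of positive dimension, and we take the closure of a non-trivial one-parameter subgroup. Suppose that $N$ is infinite. Every infinite compact group has an infinite abelian subgroup \cite{zelmanov}, and every infinite compact abelian group has an infinite closed metrizable subgroup \cite[Chap.~2]{rudin}. This proves the first claim.

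By (H3) and (H4), the restriction map $R:A_{p}(G)\to A_{p}(H)$ is open and its kernel lies in the ideal $J_{p}(E)$ of $A_{p}(G)$. The image of that ideal is therefore closed. A function in $A_{p}(H)$ with compact support disjoint from $E$ has an extension with the same property, obtained by multiplying any extension by a cut-off function. Hence the ideal $J_{p}(E)$ of $A_{p}(G)$ is the preimage under $R$ of the corresponding ideal of $A_{p}(H)$. The same is evidently true of $I_{p}(E)$, and the second claim follows.
\end{proof}

\begin{proposition}\label{pr:glue}
Let $E\subseteq G$ be compact and let $x_{0}\in E$. Suppose that $E\setminus\{x_{0}\}$ is the union of a non-empty family of disjoint compact sets $E_{i}$ that are open in $E$. Then $\xi_{p}(E)=\sup_{i}\xi_{p}(E_{i})$.
\end{proposition}
\begin{proof}
Let $w_{i}$ be a cut-off function for $E_{i}$ that vanishes near $E\setminus E_{i}$. If $n=\xi_{p}(E)<\infty$ and $u\in I_{p}(E_{i})$, then $(uw_{i})^{n}\in J_{p}(E)\subseteq J_{p}(E_{i})$, and $u^{n}-(uw_{i})^{n}$ vanishes near $E_{i}$. Thus $\xi_{p}(E_{i})\leq n$.

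Conversely, let $n=\sup_{i}\xi_{p}(E_{i})<\infty$, $u\in I_{p}(E)$, and $T\in\PM_{p}(E)$. If $v$ has compact support not containing $x_{0}$, then $v$ agrees near $E$ with a finite sum $\sum_{i}vw_{i}$. Since $vw_{i}T\in\PM_{p}(E_{i})$, we get $\langle u^{n}T,v\rangle=0$. As $\{x_{0}\}$ is of $p$-synthesis, $u^{n}T=c\delta_{x_{0}}$ for some constant $c$. The functions $v_{V}=|V|^{-1}[1_{x_{0}V},1_{V}]$ have norm $1$, equal $1$ at $x_{0}$, and their supports shrink to $x_{0}$ as $V$ shrinks to the identity. Since $u^{n}\in J_{p}(\{x_{0}\})$, it follows that $u^{n}v_{V}\to0$ in norm, whence $c=0$. Testing $u^{n}T=0$ against a cut-off function for $E$ gives $\langle T,u^{n}\rangle=0$.
\end{proof}

\section{Pseudomeasures on a thin Cantor set}\label{sec:cantor}

In this section and the next one, $H$ is a non-discrete second countable locally compact abelian group, written additively. We shall work on a symmetric Cantor set with very rapidly decreasing steps, a familiar device in the theory of the Fourier algebra (cf.\ \cite{meyer}). What matters here is that one set serves all exponents. We begin with a transference argument in the spirit of de Leeuw's theorems \cite{deleeuw}.

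\begin{proposition}\label{pr:transfer}
Let $F\subset H$ be finite and non-empty. There is an open neighborhood $V$ of $0$ such that the sets $x+V$, $x\in F$, are disjoint and the following hold for every $p\in(1,2]$.
\begin{enumerate}
\item[(i)] For each $u\in A_{p}(H)$ there is $\tilde{u}\in A_{p}(H)$ such that $\|\tilde{u}\|_{A_{p}}\leq2\|u\|_{A_{p}}$ and $\tilde{u}=u(x)$ on $x+V$, for all $x\in F$.
\item[(ii)] If $D\subset V$ is finite and $|\phi|\leq1$ on $D$, there is $u\in A_{p}(H)$ such that $\|u\|_{A_{p}}\leq(2\,\#D)^{\theta}$ and $u(x+t)=\phi(t)$, for all $x\in F$ and $t\in D$.
\end{enumerate}
\end{proposition}
\begin{proof}
The cardinalities of the iterated sumsets $F+\dots+F$ grow at most polynomially, so one of these sets, say $\Lambda$, satisfies $\#(\Lambda+F)\leq\frac32\#\Lambda$. Choose a compact neighborhood $W$ of $0$ such that the sets $b+W+W$, $b\in\Lambda+F$, are disjoint. Then choose an open neighborhood $V\subseteq W$ of $0$ with $|W+V|\leq2|W|$. The sets $x+V$, $x\in F$, are disjoint, and so are the sets $a+W$, $a\in\Lambda$.

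(i) Let first $u=[g,h]$. For $y\in H$, put
$$
g_{y}=\sum_{b\in\Lambda+F}g(b+y)1_{b+W+V},\qquad h_{y}=\sum_{a\in\Lambda}h(a+y)1_{a+W},
$$
and define
$$
\tilde{u}=\frac{1}{|W|\,\#\Lambda}\int_{H}[g_{y},h_{y}]\,\mathrm{d}y .
$$
The integrand takes its values in a finite-dimensional subspace of $A_{p}(H)$. On $x+V$ it equals $|W|\sum_{a\in\Lambda}g(x+a+y)h(a+y)$, so $\tilde{u}=u(x)$ there. H\"older's inequality in $y$ gives
$$
\|\tilde{u}\|_{A_{p}}\leq\left(\frac{|W+V|\,\#(\Lambda+F)}{|W|\,\#\Lambda}\right)^{\theta}\|g\|_{L^{p'}}\|h\|_{L^{p}}\leq\sqrt{3}\,\|g\|_{L^{p'}}\|h\|_{L^{p}}.
$$
For general $u$, apply this to each term of a nearly optimal representation.

(ii) The points $b+t$, with $b\in\Lambda+F$ and $t\in D$, are distinct. Take a compact neighborhood $W'\subseteq W$ of $0$ for which the sets $b+t+W'$ are disjoint. Let $g$ equal $\phi(t)$ on $b+t+W'$ and $0$ elsewhere, and let $h=|\Lambda+W'|^{-1}1_{\Lambda+W'}$. Then $[g,h](x+t)=\phi(t)$ and
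$$
\|g\|_{L^{p'}}\|h\|_{L^{p}}\leq\left(\frac{\#(\Lambda+F)\,\#D}{\#\Lambda}\right)^{\theta}\leq(2\,\#D)^{\theta}.
$$
\end{proof}

We now construct the Cantor set. Fix a complete invariant metric on $H$ and a dense sequence $(u_{j})$ in $A_{2}(H)$. By (H2), this sequence is dense in every $A_{p}(H)$. Suppose that $t_{1},\dots,t_{n}\in H$ have been chosen, where $n\geq0$, and put
$$
F_{n}=\Big\{\sum_{j=1}^{n}\omega_{j}t_{j}:\ \omega_{j}\in\{0,1\}\Big\},\qquad F_{0}=\{0\}.
$$
Let $V_{n}$ be given by Proposition \ref{pr:transfer} for $F_{n}$. Finite sets are of $2$-synthesis, so after shrinking $V_{n}$ we may assume that each $u_{j}$ with $j\leq n$ is within $1/n$, in $A_{2}(H)$, of a function that is constant on every set $x+V_{n}$, $x\in F_{n}$. Choose $\rho_{n}>0$ such that $V_{n}$ contains the closed ball of radius $\rho_{n}$ about $0$, and such that $\rho_{n}\leq\rho_{n-1}/2$ if $n\geq1$. Finally, choose $t_{n+1}\neq0$ within distance $\rho_{n}/2$ of $0$.

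All the sums $\sum_{j>n}\omega_{j}t_{j}$ converge and lie in $V_{n}$. It follows by induction that $\#F_{n}=2^{n}$, and then that
$$
\{0,1\}^{\mathbb{N}}\ni\omega\longmapsto\sum_{j=1}^{\infty}\omega_{j}t_{j}
$$
is a homeomorphism onto a compact set $K$. We identify $K$ with $\{0,1\}^{\mathbb{N}}$. Taking $\rho_{0}$ small, we can make the diameter of $K$ as small as we wish. The cylinders of length $n$ are the sets $K_{n}(x)=K\cap(x+V_{n})$, $x\in F_{n}$. For $B\subseteq\mathbb{N}$, we regard measures on $\{0,1\}^{B}$ as measures on $K$ by setting the other coordinates equal to zero. \emph{For disjoint sets of coordinates, the product of such measures is their convolution in $H$.} We write $\lambda_{B}$ for the fair coin-tossing measure on $\{0,1\}^{B}$.

Let $\mathcal{L}_{p}$ be the algebra of those $u\in A_{p}(H)$ that are locally constant on a neighborhood of $K$. Using cut-off functions, one sees that every locally constant function $\phi$ on $K$ is the restriction of some $u\in\mathcal{L}_{p}$. If $\phi$ vanishes on a closed set $E\subseteq K$, then $u$ vanishes near $E$. Consequently, for $T\in\PM_{p}(E)$, the expressions $\phi T=uT$ and $\langle T,\phi\rangle=\langle T,u\rangle$ are well defined and \emph{depend only on the values of $\phi$ on $E$}. In particular, $T$ has marginals
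$$
T_{n}=\sum_{x\in F_{n}}\langle T,1_{K_{n}(x)}\rangle\,\delta_{x}.
$$

\begin{proposition}\label{pr:cantor}
The following hold for every $p\in(1,2]$.
\begin{enumerate}
\item[(i)] $\mathcal{L}_{p}$ is dense in $A_{p}(H)$.
\item[(ii)] $\|T_{n}\|_{p}\leq2\|T\|_{p}$ for all $T\in\PM_{p}(K)$ and all $n$.
\item[(iii)] A function $\phi$ on $K$ with $|\phi|\leq1$ that depends only on $\ell$ consecutive coordinates has an extension in $\mathcal{L}_{p}$ of norm at most $3\cdot2^{\ell\theta}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from the choice of the sets $V_{n}$ and (H2). For (ii), apply Proposition \ref{pr:transfer}(i) to $F_{n}$ and note that $\langle T_{n},u\rangle=\langle T,\tilde{u}\rangle$. Suppose now that $\phi$ depends on $\omega_{n+1},\dots,\omega_{n+\ell}$, and let $D\subset V_{n}$ consist of the $2^{\ell}$ sums $\sum_{j=n+1}^{n+\ell}\omega_{j}t_{j}$. Proposition \ref{pr:transfer}(ii) gives a function of norm at most $2^{(\ell+1)\theta}$ that agrees with $\phi$ on $F_{n}+D=F_{n+\ell}$. Applying Proposition \ref{pr:transfer}(i) to $F_{n+\ell}$, we obtain (iii), since $2\cdot2^{\theta}<3$.
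\end{proof}

The bound in (iii) is attained, up to a constant, by the Rudin--Shapiro signs \cite{rudin59}. A \emph{block of order $m$} is a set $B$ of $m+2$ consecutive positive integers. If $x_{0},\dots,x_{m+1}$ are the corresponding coordinates, the \emph{sign} of the block is the function
$$
r_{B}=(-1)^{x_{0}x_{1}+x_{1}x_{2}+\dots+x_{m-1}x_{m}+x_{m+1}}.
$$
Under coin tossing, the signs of disjoint blocks are independent and have mean zero.

\begin{proposition}\label{pr:RS}
If $B$ is a block of order $m$, then $r_{B}$ has an extension in $\mathcal{L}_{p}$ of norm at most $6\cdot2^{m\theta}$, and $\|r_{B}\lambda_{B}\|_{p}\leq2^{-m\theta}$.
\end{proposition}
\begin{proof}
The first claim follows from Proposition \ref{pr:cantor}(iii). Each value of the Fourier transform of $r_{B}\lambda_{B}$ has the form $2^{-m-2}(1-z_{m+1})(P_{m}+Q_{m})$, where $|z_{j}|=1$,
$$
(P_{0},Q_{0})=(1,z_{0}),\qquad (P_{j+1},Q_{j+1})=\big(P_{j}+Q_{j},\,z_{j+1}(P_{j}-Q_{j})\big).
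$$
The parallelogram law gives $|P_{m}|^{2}+|Q_{m}|^{2}=2^{m+1}$, so $|P_{m}+Q_{m}|\leq2^{1+m/2}$. The Fourier transform is thus bounded by $2^{-m/2}$, and \eqref{eq:RT} applies.
\end{proof}

\section{Failure of synthesis on a prescribed interval}\label{sec:interval}

Throughout this section we fix an integer $d\geq1$ and real numbers
$$
0<\alpha\leq\beta\leq\tfrac12\qquad\mbox{with}\qquad\beta\leq2\alpha .
$$
We shall construct a compact set $E\subset K$ whose characteristic is $d+1$ when $\theta\in[\alpha,\beta]$ and $1$ otherwise. Roughly speaking, the functions that obstruct synthesis exist only for $\theta\leq\beta$, and the pseudomeasures that detect them exist only for $\theta\geq\alpha$. The letter $C$ denotes constants that may depend on $d$, $\alpha$, $\beta$, and $p$.

\subsection{The construction}
Let $\mathcal{Q}=\{16,25,36,\dots\}$ be the set of perfect squares from $16$ on. For $k\geq1$, define
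$$
l_{k}=\left\lceil\frac{k+\sqrt{k}}{\alpha}\right\rceil,\qquad
m_{k}=\begin{cases}\lceil(k-\sqrt{k})/\beta\rceil&\mbox{if }k\in\mathcal{Q},\\[2pt] \lceil 3k/(4\beta)\rceil&\mbox{if }k\notin\mathcal{Q}.\end{cases}
$$
Note that $m_{k}\geq3k/(4\beta)$ for all $k$. Partition $\mathbb{N}$ into consecutive \emph{stages}. The $k$th stage consists of $d$ blocks of order $l_{k}$, followed by $d$ triples of blocks of order $m_{k}$. For $1\leq i\leq d$, let $c_{k,i}$ be the sign of the $i$th of the first $d$ blocks, and let $\sigma_{k,i}$ be the sum of the three signs in the $i$th triple. Our set is
\begin{equation}\label{eq:E}
E=\big\{\omega\in K:\ \sigma_{k,i}=2c_{k,i}-c_{k+1,i}\ \mbox{ for all }k\geq1\mbox{ and }1\leq i\leq d\big\}.
\end{equation}
It is compact and does not depend on $p$. The union of the blocks with a given index $i$ will be called the $i$th \emph{chain}. By telescoping, we have on $E$
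\begin{equation}\label{eq:telescope}
2^{1-k}c_{k,i}=\sum_{j=k}^{M-1}2^{-j}\sigma_{j,i}+2^{1-M}c_{M,i},\qquad 1\leq k\leq M .
\end{equation}

Given $p$, we write
$$
\varepsilon_{k}=2^{-m_{k}\theta},\qquad \kappa_{k}=2^{-l_{k}\theta},\qquad a_{k}=2^{-k}\varepsilon_{k}^{-1}.
$$
By Proposition \ref{pr:RS}, we may and do regard $c_{k,i}$ and $\sigma_{k,i}$ as elements of $\mathcal{L}_{p}$ with
\begin{equation}\label{eq:norms}
\|c_{k,i}\|_{A_{p}}\leq6\kappa_{k}^{-1},\qquad\|2^{-k}\sigma_{k,i}\|_{A_{p}}\leq18a_{k}.
\end{equation}
The orders of the blocks were chosen so as to have the next four properties.

\begin{proposition}\label{pr:numbers}
\begin{enumerate}
\item[(i)] If $\theta>\beta$, then $1+\sum_{j<k}a_{j}\leq Ca_{k}$ for $k\in\mathcal{Q}$.
\item[(ii)] If $\theta\leq\beta$, then $\sum_{j\geq k}a_{j}\leq Ca_{k}$ for $k\in\mathcal{Q}$. In particular, $\sum_{j}a_{j}<\infty$.
\item[(iii)] If $\theta<\alpha$, then $2^{-k}\kappa_{k}^{-1}\to0$.
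\item[(iv)] If $\theta\geq\alpha$, then $\varepsilon_{k}^{3}+\kappa_{k}\leq C2^{-k-\sqrt{k}}$ for all $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\gamma=\theta/\beta$. Up to a factor between $1$ and $\sqrt{2}$, the number $a_{k}$ equals
$$
b_{k}=2^{(\gamma-1)k-\gamma\sqrt{k}}\ \mbox{ if }k\in\mathcal{Q},\qquad b'_{k}=2^{(3\gamma/4-1)k}\ \mbox{ if }k\notin\mathcal{Q}.
$$
If $\gamma>1$, the ratios of consecutive terms of $(b_{k})_{k\in\mathcal{Q}}$ tend to infinity, and $k\max\{1,b_{k}'\}=o(b_{k})$. This gives (i). If $\gamma\leq1$, those ratios are at most $2^{-\gamma}$, and $\sum_{j\geq k}b_{j}'\leq Cb_{k}'\leq Cb_{k}$ for $k\in\mathcal{Q}$. This gives (ii). Part (iii) holds because $l_{k}/k\to1/\alpha$. Finally, if $\theta\geq\alpha$, then $\kappa_{k}\leq2^{-k-\sqrt{k}}$, and $\gamma\geq1/2$ gives $\varepsilon_{k}^{3}\leq2^{-9k/8}$.
\end{proof}

We also need the density of the uniform distribution on the solutions of one relation in \eqref{eq:E}. When we work within a single chain we omit the index $i$. Let $e_{k}^{(j)}$, $0\leq j\leq 3$, be the elementary symmetric polynomials in the three signs of the $k$th triple, so that $e_{k}^{(0)}=1$ and $e_{k}^{(1)}=\sigma_{k}$. Fix $c_{k}$ and $c_{k+1}$, and condition the coin-tossing measure of this triple on the event $\sigma_{k}=2c_{k}-c_{k+1}$. The resulting probability measure has density
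\begin{equation}\label{eq:h}
h_{k}=\sum_{j=0}^{3}q_{k}^{(j)}e_{k}^{(j)},
\end{equation}
where
$$
q_{k}^{(0)}=1,\qquad q_{k}^{(1)}=\frac{2c_{k}-c_{k+1}}{3},\qquad q_{k}^{(2)}=\frac{1-2c_{k}c_{k+1}}{3},\qquad q_{k}^{(3)}=-c_{k+1}.
$$
Indeed, $q_{k}^{(j)}$ must be the conditional mean of a product of $j$ distinct signs. On the event in question, $e_{k}^{(2)}=(\sigma_{k}^{2}-3)/2=1-2c_{k}c_{k+1}$. Moreover, for $\sigma_{k}=3,1,-1,-3$, both $e_{k}^{(3)}$ and $-c_{k+1}$ take the values $1,-1,1,-1$. If $B$ is the union of the three blocks, Proposition \ref{pr:RS} yields
\begin{equation}\label{eq:ek}
\|e_{k}^{(j)}\lambda_{B}\|_{p}\leq3\varepsilon_{k}^{j},\qquad j=1,2,3 .
\end{equation}

\subsection{A criterion for synthesis}
Herz \cite{herz56} proved synthesis for the ternary Cantor set by discretizing a pseudomeasure within the set. Our marginals $T_{n}$ are not carried by $E$, so we complete them to measures on $E$ and estimate the cost of doing so. For $S\subseteq\{1,\dots,d\}$, write $c_{k,S}=\prod_{i\in S}c_{k,i}$.

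\begin{proposition}\label{pr:criterion}
Let $T\in\PM_{p}(E)$ satisfy
\begin{equation}\label{eq:criterion}
\sup_{k\in\mathcal{Q}}\varepsilon_{k}^{\#S}\|c_{k,S}T\|_{p}<\infty\qquad\mbox{for every }S\subseteq\{1,\dots,d\}.
\end{equation}
Then $T$ is the weak$^{*}$ limit of a sequence of measures carried by $E$. In particular, $T$ annihilates $I_{p}(E)$.
\end{proposition}
\begin{proof}
Fix $k\in\mathcal{Q}$ and let $n$ be the last coordinate of the block whose sign is $c_{k,d}$. The relations in \eqref{eq:E} with first index less than $k$ involve only the first $n$ coordinates. They hold on the support of $T_{n}$, because $T$ annihilates the indicator functions of cylinders that miss $E$.

We define probability measures $\tau_{i}^{+}$ and $\tau_{i}^{-}$ on the coordinates of the $i$th chain beyond $n$. First toss the blocks with signs $c_{k+1},c_{k+2},\dots$ independently. Then, for each $j\geq k$, choose the $j$th triple independently with density $h_{j}$, where $c_{k}$ is replaced by $\pm1$ in $h_{k}$. Thus
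$$
\tau_{i}^{\pm}=h_{k}|_{c_{k}=\pm1}\,(\lambda_{B}\otimes\pi),
$$
where $B$ is the $k$th triple and $\pi$ is a probability measure on the later stages of the chain that does not depend on the choice of sign. Put $\tau_{i}^{0}=(\tau_{i}^{+}+\tau_{i}^{-})/2$ and $\tau_{i}^{1}=(\tau_{i}^{+}-\tau_{i}^{-})/2$. By \eqref{eq:h},
$$
\tau_{i}^{1}=\tfrac23\,(e_{k}^{(1)}\lambda_{B})\ast\pi-\tfrac23\,(e_{k}^{(2)}\lambda_{B})\ast(c_{k+1}\pi).
$$
Hence $\|\tau_{i}^{0}\|_{p}\leq1$ and, by \eqref{eq:ek}, $\|\tau_{i}^{1}\|_{p}\leq4\varepsilon_{k}$.

Now continue each $x\in F_{n}$, in the $i$th chain, by the one of the measures $\tau_{i}^{\pm}$ that matches $c_{k,i}(x)$, that is, by $\tau_{i}^{0}+c_{k,i}(x)\tau_{i}^{1}$. Integrating against $T_{n}$, we obtain the measure
$$
\mu_{k}=\sum_{S\subseteq\{1,\dots,d\}}(c_{k,S}T)_{n}\ast\tau_{1}^{1_{S}(1)}\ast\dots\ast\tau_{d}^{1_{S}(d)}.
$$
It is carried by $E$ and its $n$th marginal is $T_{n}$. By Proposition \ref{pr:cantor}(ii),
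$$
\|\mu_{k}\|_{p}\leq2\sum_{S}(4\varepsilon_{k})^{\#S}\|c_{k,S}T\|_{p},
$$
which is bounded for $k\in\mathcal{Q}$. If $u\in\mathcal{L}_{p}$, its restriction to $K$ depends on finitely many coordinates, so $\langle\mu_{k},u\rangle=\langle T,u\rangle$ for large $k$. Since $\mathcal{L}_{p}$ is dense, $\mu_{k}\to T$ in the weak$^{*}$ topology.
\end{proof}

\subsection{A pseudomeasure that obstructs synthesis}
The next construction is a discrete counterpart of Malliavin's pseudomeasure $\delta'(f)$ \cite{malliavin}. Consider a single chain, with coin-tossing measure $\lambda$, and define the measures
\begin{equation}\label{eq:Theta}
\Theta_{N}=\Big(\sum_{k=1}^{N+1}2^{k}c_{k}\Big)h_{1}h_{2}\cdots h_{N}\,\lambda,\qquad N\geq1 .
\end{equation}
The coefficients $2^{k}$ are chosen so that the terms of first order in $\varepsilon_{k}$ cancel.

\begin{proposition}\label{pr:bounded}
If $\theta\geq\alpha$, then $\sup_{N}\|\Theta_{N}\|_{p}<\infty$.
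\end{proposition}
\begin{proof}
Write $\mathbb{E}$ for integration against $\lambda$. For a function $Q$ of finitely many of the signs $c_{k}$, put
$$
L(Q)=\sum_{k\geq1}2^{k}\,\mathbb{E}(c_{k}Q).
$$
This functional vanishes on functions that are even under the simultaneous change of all signs, and also on each $q_{k}^{(1)}$. If $Q$ and $Q'$ depend on disjoint sets of signs, then
\begin{equation}\label{eq:Leibniz}
L(QQ')=L(Q)\,\mathbb{E}Q'+L(Q')\,\mathbb{E}Q .
\end{equation}
Insert \eqref{eq:h} in \eqref{eq:Theta} and expand in the orthonormal monomials $c_{R}=\prod_{k\in R}c_{k}$. This gives
\begin{equation}\label{eq:expansion}
\Theta_{N}=\sum_{R\subseteq\{1,\dots,N+1\}}\ \sum_{j_{1},\dots,j_{N}=0}^{3}L\Big(c_{R}\prod_{k=1}^{N}q_{k}^{(j_{k})}\Big)\,c_{R}\prod_{k=1}^{N}e_{k}^{(j_{k})}\,\lambda .
\end{equation}

To organize this sum, introduce for each $k\geq1$ four distinct \emph{letters} of index $k$. The letter $q_{k}^{(j)}$, $j=1,2,3$, has degree $j$ and weight $3\varepsilon_{k}^{j}$. The letter $c_{k}$ has degree $3$ and weight $\kappa_{k}$. As a function, a letter of index $k$ is bounded by $1$, depends only on $c_{k}$ and $c_{k+1}$, and has the parity of its degree. By Proposition \ref{pr:numbers}(iv), a letter of index $k$ and degree $j$ has weight at most
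\begin{equation}\label{eq:weight}
C\eta_{k}^{j/3},\qquad\mbox{where }\eta_{k}=2^{-k-\sqrt{k}} .
\end{equation}
For a finite set $X$ of letters, let $Q_{X}$ be their product and let $w(X)$ be the product of their weights. The weights of the letters are summable, so $Z=\sum_{X}w(X)$ is finite. From \eqref{eq:expansion}, \eqref{eq:ek}, and Proposition \ref{pr:RS}, we get
$$
\|\Theta_{N}\|_{p}\leq\sum_{X}w(X)\,|L(Q_{X})|.
$$

Call a non-empty finite set of letters \emph{connected} if its indices form an interval of integers. The maximal connected subsets $Y$ of $X$ partition $X$, and the corresponding functions $Q_{Y}$ depend on disjoint sets of signs. By \eqref{eq:Leibniz}, $|L(Q_{X})|$ is at most the sum of $|L(Q_{Y})|$ over these subsets. Therefore
\begin{equation}\label{eq:connected}
\|\Theta_{N}\|_{p}\leq Z\sum_{Y\ \mathrm{connected}}w(Y)\,|L(Q_{Y})|.
\end{equation}

Let $Y$ be connected, with largest index $k$, and suppose that $L(Q_{Y})\neq0$. Then $|L(Q_{Y})|\leq2^{k+2}$. The total degree of $Y$ is odd, and it is not $1$ because $L(q_{k}^{(1)})=0$. It is thus at least $3$. Let $Y'$ consist of the letters of $Y$ with index $k-2$, $k-1$, or $k$. Either $Y'=Y$, or $Y'$ contains a letter of each of these three indices. In both cases the total degree of $Y'$ is at least $3$. Since $Y'$ has at most $12$ letters and $\eta_{j}\leq C\eta_{k}$ for $k-2\leq j\leq k$, \eqref{eq:weight} gives $w(Y')\leq C\eta_{k}$. For a given $k$ there are at most $2^{12}$ possible sets $Y'$, and the sum of $w(Y\setminus Y')$ over all choices of $Y\setminus Y'$ is at most $Z$. We conclude from \eqref{eq:connected} that
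$$
\|\Theta_{N}\|_{p}\leq CZ^{2}\sum_{k\geq1}2^{k}\eta_{k}=CZ^{2}\sum_{k\geq1}2^{-\sqrt{k}}<\infty .
$$
\end{proof}

\subsection{The characteristic of $E$}
We can now compute $\xi_{p}(E)$ for every exponent.

\begin{theorem}\label{th:interval}
The set \eqref{eq:E} satisfies
$$
\xi_{p}(E)=\begin{cases}d+1&\mbox{if }\theta\in[\alpha,\beta],\\ 1&\mbox{if }\theta\in(0,1/2]\setminus[\alpha,\beta].\end{cases}
$$
\end{theorem}
\begin{proof}
Both sides of \eqref{eq:telescope} are locally constant on $K$, so they act in the same way on $\PM_{p}(E)$.

Suppose first that $\theta>\beta$, and let $T\in\PM_{p}(E)$. Then
$$
2^{1-k}c_{k,i}T=c_{1,i}T-\sum_{j<k}2^{-j}\sigma_{j,i}T.
$$
By \eqref{eq:norms} and Proposition \ref{pr:numbers}(i),
\begin{equation}\label{eq:key}
\|c_{k,i}T\|_{p}\leq C2^{k}a_{k}\|T\|_{p}=C\varepsilon_{k}^{-1}\|T\|_{p},\qquad k\in\mathcal{Q}.
\end{equation}
Since $c_{k,i}T$ again belongs to $\PM_{p}(E)$, we may iterate \eqref{eq:key} and obtain \eqref{eq:criterion}. Proposition \ref{pr:criterion} shows that $\xi_{p}(E)=1$.

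From now on, let $\theta\leq\beta$. By \eqref{eq:norms} and Proposition \ref{pr:numbers}(ii), the functions
$$
f_{i,M}=c_{1,i}-\sum_{j<M}2^{-j}\sigma_{j,i}\in\mathcal{L}_{p}
$$
converge in $A_{p}(H)$, as $M\to\infty$, to some $f_{i}$. On $E$ we have $f_{i,M}=2^{1-M}c_{M,i}$. Hence $f_{i}\in I_{p}(E)$ and, for every $T\in\PM_{p}(E)$,
\begin{equation}\label{eq:fT}
f_{i}T=\lim_{M\to\infty}2^{1-M}c_{M,i}T,\qquad f_{i}^{2}T=\lim_{M\to\infty}4^{1-M}T=0,
\end{equation}
with convergence in norm. In particular, $f_{i}^{2}\in J_{p}(E)$.

We claim that $I_{p}(E)$ is the closed ideal generated by $J_{p}(E)$ and $f_{1},\dots,f_{d}$. Let $T$ annihilate the latter ideal, so that $T\in\PM_{p}(E)$ and $f_{i}T=0$ for all $i$. Letting $M\to\infty$ in \eqref{eq:telescope} and using \eqref{eq:fT}, we get
$$
2^{1-k}c_{k,i}T=\sum_{j\geq k}2^{-j}\sigma_{j,i}T .
$$
Now \eqref{eq:norms} and Proposition \ref{pr:numbers}(ii) give \eqref{eq:key}. The pseudomeasure $c_{k,i}T$ annihilates the same ideal, so we may again iterate and obtain \eqref{eq:criterion}. By Proposition \ref{pr:criterion}, $T$ annihilates $I_{p}(E)$. The claim follows from the Hahn--Banach theorem.

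If $\theta<\alpha$, then \eqref{eq:fT}, \eqref{eq:norms}, and Proposition \ref{pr:numbers}(iii) show that $f_{i}T=0$ for all $T\in\PM_{p}(E)$. Thus $f_{i}\in J_{p}(E)$, and the claim gives $\xi_{p}(E)=1$.

Finally, let $\alpha\leq\theta\leq\beta$. A product of $d+1$ of the generators $f_{i}$ has a repeated factor and so lies in $J_{p}(E)$. The claim therefore gives $\xi_{p}(E)\leq d+1$. For the opposite inequality, let $\Theta_{N,i}$ be the measure \eqref{eq:Theta} of the $i$th chain. By Proposition \ref{pr:bounded}, the product measures $\Theta_{N,1}\ast\dots\ast\Theta_{N,d}$ have a weak$^{*}$ cluster point $T\in\PM_{p}(H)$. The $N$th of them is carried by the compact set on which the relations in \eqref{eq:E} hold for $k\leq N$. These sets decrease to $E$, so $T\in\PM_{p}(E)$. If $M\leq N$, then $f_{i,M}=2^{1-M}c_{M,i}$ on the support of $\Theta_{N,i}$. Integrating first over the triples, we find
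$$
\int f_{i,M}\,\mathrm{d}\Theta_{N,i}=2^{1-M}\sum_{k=1}^{N+1}2^{k}\,\mathbb{E}(c_{k,i}c_{M,i})=2 .
$$
Hence $\langle T,f_{1,M}\cdots f_{d,M}\rangle=2^{d}$ for every $M$, and so $\langle T,f_{1}\cdots f_{d}\rangle=2^{d}$. Since $f_{i}^{2}\in J_{p}(E)$,
$$
\langle T,(f_{1}+\dots+f_{d})^{d}\rangle=d!\,2^{d}\neq0 .
$$
This shows that $\xi_{p}(E)>d$.
\end{proof}

\section{The characteristic as a function of the exponent}\label{sec:main}

For a function $\xi:(1,2]\to\{1,2,\dots,\infty\}$, consider the sets
$$
P_{n}=\{p\in(1,2]:\ \xi(p)>n\},\qquad n\geq1 .
$$
The points at which $\xi$ is not lower semicontinuous form the set $\bigcup_{n}(P_{n}\setminus\operatorname{int}P_{n})$, where interiors are relative to $(1,2]$. This set is countable if and only if every $P_{n}$ is a countable union of intervals. We first show that characteristics always have this property.

\begin{theorem}\label{th:necessity}
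Let $G$ be second countable and let $E\subseteq G$ be closed. Assume that $E$ is compact or that $G$ is amenable. Then $p\mapsto\xi_{p}(E)$ is lower semicontinuous at all but countably many points of $(1,2]$.
\end{theorem}
\begin{proof}
If $E$ is compact, let $w$ be a cut-off function for $E$. Otherwise, let $w=1$. By (H1) or (H2), there is a constant $A\geq1$ such that
\begin{equation}\label{eq:w}
\|wu\|_{A_{p}}\leq A\|u\|_{A_{q}},\qquad u\in A_{q}(G),\quad 1<p\leq q\leq2 .
\end{equation}
Multiplication by $w$ maps $J_{q}(E)$ into $J_{p}(E)$ and acts as the identity on $\PM_{p}(E)$. By second countability, some countable subset of $C_{c}(G)$ is dense in all the spaces $L^{s}(G)$, $1<s<\infty$. Hence there is a countable set $\mathcal{D}$ that is contained and dense in every $A_{p}(G)$.

Fix $n\geq1$ and let $P_{n}=\{p:\xi_{p}(E)>n\}$. For each $p\in P_{n}$, choose $f_{p}\in I_{p}(E)$ and $T^{(p)}\in\PM_{p}(E)$ with $\langle T^{(p)},f_{p}^{n}\rangle=1$. Then choose a positive integer $M$ and $g\in\mathcal{D}$ such that
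$$
\|f_{p}\|_{A_{p}}\leq M,\qquad\|T^{(p)}\|_{p}\leq M,\qquad\|f_{p}-g\|_{A_{p}}\leq\frac{1}{4nA^{n}M^{n}} .
$$
The pairs $(M,g)$ divide $P_{n}$ into countably many classes. It suffices to show that $[p,q]\subseteq P_{n}$ whenever $p<q$ lie in the same class, for then $P_{n}$ is the union of the convex hulls of the classes.

Put $u=wf_{p}$ and $v=wf_{q}$. By \eqref{eq:w}, both functions have norm at most $AM$ in $A_{p}(G)$. Comparing each with $wg$, we also get $\|u-v\|_{A_{p}}\leq 2A/(4nA^{n}M^{n})$. Therefore
$$
|\langle T^{(p)},v^{n}\rangle-1|=|\langle T^{(p)},v^{n}-u^{n}\rangle|\leq Mn(AM)^{n-1}\|u-v\|_{A_{p}}\leq\tfrac12 .
$$
Let $s\in[p,q]$. Then $v\in I_{s}(E)$. If $v^{n}$ belonged to $J_{s}(E)$, we would have $wv^{n}\in J_{p}(E)$, and hence $\langle T^{(p)},v^{n}\rangle=\langle T^{(p)},wv^{n}\rangle=0$. This is impossible, so $s\in P_{n}$.
\end{proof}

Together with Theorem \ref{th:interval}, this yields our main result.

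\begin{theorem}\label{th:main}
Let $G$ be a non-discrete second countable locally compact group. For a function $\xi:(1,2]\to\{1,2,\dots,\infty\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] There is a compact set $E\subseteq G$ such that $\xi_{p}(E)=\xi(p)$ for all $p\in(1,2]$.
\item[(ii)] $\xi$ is lower semicontinuous at all but countably many points.
\end{enumerate}
The implication \textup{(ii)}$\Rightarrow$\textup{(i)} holds in every non-discrete locally compact group, and $E$ can be chosen so that $\xi_{p'}(E)=\xi_{p}(E)$ for all $p$.
\end{theorem}
\begin{proof}
Theorem \ref{th:necessity} shows that (i) implies (ii). Assume (ii). By Proposition \ref{pr:subgroup}, it is enough to construct $E$ in a non-discrete second countable abelian group $H$. The last assertion then follows from $A_{p}(H)=A_{p'}(H)$. If $\xi\equiv1$, we take a point.

Otherwise, for each $d\geq1$, the set $\{1-1/p:\ \xi(p)>d\}$ is a countable union of intervals. It is therefore a countable union of compact intervals $[\alpha,\beta]\subset(0,1/2]$ with $\beta\leq2\alpha$. Enumerate all the triples $(d,\alpha,\beta)$ so obtained, and let $E_{1},E_{2},\dots$ be the corresponding sets from Theorem \ref{th:interval}. Then
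$$
\sup_{j}\xi_{p}(E_{j})=\xi(p),\qquad 1<p\leq2 .
$$
Choose disjoint non-empty open sets $U_{j}\subset H\setminus\{0\}$ that converge to $0$. The Cantor set containing $E_{j}$ may be taken of arbitrarily small diameter, so after a translation we can assume that $E_{j}\subset U_{j}$. Proposition \ref{pr:glue} now applies to the compact set $E=\{0\}\cup\bigcup_{j}E_{j}$.
\end{proof}

\begin{corollary}\label{co:sets}
Let $G$ be a non-discrete second countable locally compact group and let $P\subseteq(1,2]$.
\begin{enumerate}
\item[(i)] Some compact subset of $G$ fails $p$-synthesis for precisely those $p\in(1,2]$ that lie in $P$ if and only if $P$ is a countable union of intervals.
\item[(ii)] Some compact subset of $G$ fails weak $p$-synthesis for precisely those $p\in(1,2]$ that lie in $P$ if and only if $P$ is the union of a $G_{\delta}$ set and a countable set.
\end{enumerate}
\end{corollary}
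\begin{proof}
The two sets of exponents in question are $P_{1}$ and $\bigcap_{n}P_{n}$. Each $P_{n}$ is the union of an open set and a countable set, so the conditions are necessary. For the converse in (i), apply Theorem \ref{th:main} to $\xi=1+1_{P}$. For the converse in (ii), write $P=D\cup\bigcap_{n}U_{n}$, with $D$ countable and $U_{1}\supseteq U_{2}\supseteq\cdots$ open in $(1,2]$, and take $\xi=1+\sum_{n\geq1}1_{D\cup U_{n}}$.
\end{proof}

We end with some particular cases.

\begin{example}[\emph{Synthesis for $p=2$ only}]
Take $G=\mathbb{T}$ and $P=(1,2)$. We obtain a compact set $E$ of synthesis in the classical sense: every distribution on $E$ with bounded Fourier coefficients is a weak$^{*}$ limit of measures on $E$. Nevertheless, for each $p\in(1,\infty)$ other than $2$, some convolution operator on $L^{p}(\mathbb{T})$ supported by $E$ is not in the weak$^{*}$ closed span of the rotations by points of $E$. Moreover, $I_{2}(E)=J_{2}(E)\subseteq J_{p}(E)$ is not dense in $I_{p}(E)$, although $A_{2}(\mathbb{T})$ is dense in $A_{p}(\mathbb{T})$.
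\end{example}

\begin{example}[\emph{Failure of interpolation}]
The choice $P=\{p_{0}\}$ gives a set that is of $p$-synthesis for every $p\in(1,\infty)$ except $p_{0}$ and $p_{0}'$; here $p_{0}=2$ is allowed. We may also take $P=\mathbb{Q}\cap(1,2]$. On the other hand, if a compact subset of a second countable group fails $p$-synthesis for uncountably many $p\in(1,2]$, it does so on a non-degenerate interval. Thus $P$ can be neither a Cantor set nor the set of irrational exponents. By Corollary \ref{co:sets}(ii), both of these do occur for weak synthesis.
\end{example}

\begin{example}[\emph{Large groups}]
Second countability cannot be dropped from Theorem \ref{th:necessity}. Let $\xi:(1,2]\to\{1,2,\dots,\infty\}$ be \emph{any} function other than the constant $1$, and let $G$ be the product of copies of $\mathbb{T}$ indexed by the pairs $(q,d)$ with $q\in(1,2]$ and $d\geq1$. Whenever $d<\xi(q)$, place in the corresponding factor, away from the origin, a set from Theorem \ref{th:interval} with $\alpha=\beta=1-1/q$. The union $E$ of these sets and the origin is compact, because every neighborhood of the origin contains all but finitely many of the factors. Propositions \ref{pr:subgroup} and \ref{pr:glue} give $\xi_{p}(E)=\xi(p)$ for all $p\in(1,2]$.
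\end{example}

\begin{thebibliography}{99}

\bibitem{deleeuw} K.~de Leeuw, \emph{On $L_{p}$ multipliers}, Ann. of Math. (2) \textbf{81} (1965), 364--379.

\bibitem{derighetti} A.~Derighetti, \emph{Convolution operators on groups}, Lecture Notes of the Unione Matematica Italiana 11, Springer, Heidelberg, 2011.

\bibitem{eymard} P.~Eymard, \emph{Alg\`ebres $A_{p}$ et convoluteurs de $L^{p}$}, S\'eminaire Bourbaki 1969/70, Expos\'e 367, Springer, Berlin, 1971, 55--72.

\bibitem{figa} A.~Fig\`a-Talamanca, \emph{Translation invariant operators in $L^{p}$}, Duke Math. J. \textbf{32} (1965), 495--501.

\bibitem{graham-mcgehee} C.~C.~Graham, O.~C.~McGehee, \emph{Essays in commutative harmonic analysis}, Springer, New York, 1979.

\bibitem{herz56} C.~S.~Herz, \emph{Spectral synthesis for the Cantor set}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 42--43.

\bibitem{herz71} C.~S.~Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

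\bibitem{herz73} C.~S.~Herz, \emph{Harmonic synthesis for subgroups}, Ann. Inst. Fourier (Grenoble) \textbf{23} (1973), no.~3, 91--123.

\bibitem{kaniuth-lau} E.~Kaniuth, A.~T.~Lau, \emph{Spectral synthesis for $A(G)$ and subspaces of $VN(G)$}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3253--3263.

\bibitem{ludwig-turowska} J.~Ludwig, L.~Turowska, \emph{On the structure of spectral sets}, arXiv:2412.06584.

\bibitem{lust} F.~Lust, \emph{Le d\'efaut de synth\`ese harmonique dans $A_{p}$}, Colloq. Math. \textbf{23} (1971).

\bibitem{malliavin} P.~Malliavin, \emph{Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{2} (1959), 61--68.

\bibitem{meyer} Y.~Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, Amsterdam, 1972.

\bibitem{rudin59} W.~Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

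\bibitem{rudin} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{schwartz} L.~Schwartz, \emph{Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts}, C. R. Acad. Sci. Paris \textbf{227} (1948), 424--426.

\bibitem{tao} T.~Tao, \emph{Hilbert's fifth problem and related topics}, Graduate Studies in Mathematics 153, American Mathematical Society, Providence, RI, 2014.

\bibitem{varopoulos} N.~Th.~Varopoulos, \emph{Spectral synthesis on spheres}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 379--387.

\bibitem{warner} C.~R.~Warner, \emph{Weak spectral synthesis}, Proc. Amer. Math. Soc. \textbf{99} (1987), 244--248.

\bibitem{zelmanov} E.~I.~Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992), 83--95.

\end{thebibliography}

\end{document}
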